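# A short proof of height universality for binary search trees of permuton samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corsini, Dubach and Féray proved that the binary search tree of $n$ points sampled from a permuton has height $(c^*+o(1))\log n$, provided the density is bounded, and is continuous and positive near the left edge of the square. We give a short proof. A supermartingale for records yields an explicit bound on the exponential moments of the height, valid for every $n$. This one inequality gives the sharp upper bound and controls all moments, so the lower bound is needed only in expectation.

## 1. Introduction

Let $P$ be a finite set of points in $[0,1]^2$ with distinct abscissas and distinct ordinates. Read the points from left to right and insert their ordinates, the *keys*, into a binary search tree $T(P)$. We identify points with nodes. The *depth* of a node is its number of proper ancestors, and the *height* $H(P)$ is the largest depth, with $H(\emptyset)=-1$.

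A *permuton* is a probability measure $\mu$ on $[0,1]^2$ with uniform marginals. Let $P_n=\{(X_i,Y_i):i\le n\}$ be an i.i.d. sample from $\mu$, and put $H_n=H(P_n)$. Let $c^*\approx4.311$ be the solution of $c\log(2e/c)=1$ with $c>2$.

**Theorem 1** (Corsini, Dubach and Féray [3, Theorem 1.1]). *Suppose that the permuton $\mu$ has a bounded density $\rho$ that is continuous and positive on a neighbourhood of $\{0\}\times[0,1]$. Then $H_n/\log n\to c^*$ in probability and in $L^p$ for every $p\ge1$.*

### Previous work

The uniform case $\rho\equiv1$ is due to Devroye [4], following Pittel [7]. The only proof of Theorem 1 that I know is the original one, which is also the reference given in the recent survey [2]. It occupies Sections 3 and 4 of [3] and proceeds as follows.

- The sample is Poissonized, and the tree is cut into a top tree and hanging trees.
- The top tree is compared with uniform trees from both sides, by thinning.
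- The hanging trees are controlled by a maximal-spacing estimate and an extreme deviation bound for longest monotone subsequences.
- Uniform integrability is proved separately for both parts.
- A de-Poissonization theorem is proved, in probability and for moments. This is delicate because the height is not monotone in the point set.

### What is new

The following inequality replaces all of these steps in the upper bound. Write $F(x,y)=\int_0^x\rho(s,y)\,ds$.

**Theorem 2.** *Let $\mu$ be any permuton with a density $\rho$. Let $r\ge0$ be locally integrable on $(0,1]$, and suppose that*
$$\rho(x,y)\le r(x)\,F(x,y)\qquad(0<x\le1,\ 0\le y\le1).\tag{1}$$
*Then for every $n\ge1$ and every $z\ge1$,*
$$\mathbb E\,z^{H_n}\le n\exp\Big((z-1)\Big(1+2\int_{1/n}^1r(x)\,dx\Big)\Big).\tag{2}$$

The inequality also explains the universality. Near the left edge $\rho(x,y)/F(x,y)\sim1/x$, because the value $\rho(0,y)$ cancels. The rest of the square adds only a constant to the integral.

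For the lower bound we keep one idea from [3], which is to thin a longest branch of a uniform tree. Given (2), it is enough to use this idea once, for fixed $n$, through linearity of expectation.

Section 2 contains the entire proof and uses no result of [3]. Like [3], it uses the uniform case, but only the following half of it.

**Fact** (Devroye [4]). *If $U_m$ is the height of the binary search tree of $m$ i.i.d. uniform keys, then $\liminf_{m\to\infty}\mathbb E\,U_m/\log m\ge c^*$.*

For completeness, Appendix A gives the classical proof of this fact. Appendix B, which is independent of the rest, gives a short proof of the second theorem of [3], on subtree sizes.

## 2. The proof

We use the standard description of ancestors (see [5, 8]).

**Ancestor rule.** *For distinct $p,q\in P$, the point $p$ is an ancestor of $q$ if and only if $p$ is the leftmost point of $P$ in the closed horizontal strip between $p$ and $q$.*

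Indeed, let $s$ be the leftmost point in the strip. A key inserted before $s$ compares in the same way with all keys in the strip, so these all land in the subtree rooted at $s$. If $s=p$, then $p$ is an ancestor of $q$. Otherwise either $s=q$, or $s$ sends $p$ and $q$ to different sides, and in neither case is $p$ an ancestor of $q$.

### 2.1. Records

A *record* of a sequence is a term smaller than all earlier terms. The record values of an i.i.d. sequence with density $f$ and distribution function $F$ form a Poisson process of intensity $f/F$ (see [9]). We do not use this fact, but it suggests the next lemma, in which the laws may differ.

**Lemma 3.** *Let $\xi_1,\dots,\xi_m$ be independent random variables in $[0,1]$, with densities $f_i$ and distribution functions $F_i$. Let $0<a\le1$, and suppose that $f_i\le rF_i$ on $(a,1]$ for all $i$, where $r\ge0$ is integrable on $(a,1]$. Then for $z\ge1$ the number $R$ of records satisfies*
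$$\mathbb E\,z^R\le\exp\Big((z-1)\int_a^1r\Big)\prod_{i=1}^m\big(1+(z-1)F_i(a)\big).$$

*Proof.* Set $r=0$ on $[0,a]$ and let $G(t)=\exp\big((z-1)\int_0^tr\big)$. Thus $G\ge1$, with equality on $[0,a]$. The function $F_iG$ is absolutely continuous, and almost everywhere
$$(F_iG)'=f_iG+(z-1)\,rF_iG\ \ge\ zf_iG-(z-1)f_i\mathbf 1_{[0,a]}.$$
Integrating over $[0,t]$ gives
$$z\int_0^tf_iG\le F_i(t)G(t)+(z-1)F_i(a).\tag{3}$$

Let $R_i$ be the number of records among the first $i$ terms. Put $L_i=\min(1,\xi_1,\dots,\xi_i)$ and $Z_i=z^{R_i}G(L_i)$. Writing $t=L_{i-1}$ and using (3), we get
$$
\begin{aligned}
\mathbb E[Z_i\mid\xi_1,\dots,\xi_{i-1}]
&=z^{R_{i-1}}\Big((1-F_i(t))\,G(t)+z\int_0^tf_iG\Big)\\
&\le z^{R_{i-1}}\big(G(t)+(z-1)F_i(a)\big)\\
&\le Z_{i-1}\big(1+(z-1)F_i(a)\big).
\end{aligned}
$$
Since $Z_0=G(1)$ and $z^R\le Z_m$, the lemma follows. $\square$

### 2.2. Proof of Theorem 2

Condition on the ordinates, and relabel the points so that $Y_1<\dots<Y_n$. Since the second marginal of $\mu$ is uniform, the $X_i$ are now independent with densities $\rho(\cdot,Y_i)$ and distribution functions $F(\cdot,Y_i)$.

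By the ancestor rule, every proper ancestor of the $j$th point gives a record in one of the two sequences
$$(X_{j+1},X_{j+2},\dots,X_n)\qquad\text{and}\qquad(X_{j-1},X_{j-2},\dots,X_1).$$
These sequences are conditionally independent. Applying Lemma 3 to each, with $a=1/n$, shows that the depth $D_j$ of the $j$th point satisfies
$$\mathbb E[z^{D_j}\mid Y_1,\dots,Y_n]\le\exp\Big(2(z-1)\int_{1/n}^1r\Big)\prod_{i=1}^n\big(1+(z-1)F(1/n,Y_i)\big).$$

The product does not depend on the labelling. Before relabelling, the $Y_i$ are i.i.d., and $\mathbb E\,F(1/n,Y_i)=\mathbb P(X_i\le1/n)=1/n$. Hence the product has mean $(1+(z-1)/n)^n\le e^{z-1}$. Now (2) follows from $z^{H_n}\le\sum_jz^{D_j}$. $\square$

### 2.3. Proof of Theorem 1

For $n\ge2$ put $W_n=H_n/\log n-c^*$, with positive and negative parts $W_n^+$ and $W_n^-$.

**Step 1: $W_n^+\to0$ in every $L^p$.** Fix $\varepsilon>0$. The function $\log\rho$ is uniformly continuous on a closed strip along the left edge. So there is $\beta>0$ such that
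$$0<\rho(x,y)\le(1+\varepsilon)\rho(s,y)\qquad\text{for all }s,x\le\beta\text{ and all }y.$$
Integrating over $s\in[0,x]$ gives $x\rho(x,y)\le(1+\varepsilon)F(x,y)$ for $x\le\beta$. For $x>\beta$, the density is bounded above and $F(x,y)\ge F(\beta,y)$ is bounded away from $0$. Thus (1) holds with $r(x)=(1+\varepsilon)/x+C_\varepsilon$ for some constant $C_\varepsilon$.

Take $z=c^*/2>1$. The equation defining $c^*$ says that $c^*\log z=2z-1$, so (2) gives
$$\mathbb E\,z^{H_n-c^*\log n}\le C_\varepsilon'\,n^{1+2(z-1)(1+\varepsilon)-(2z-1)}=C_\varepsilon'\,n^{2(z-1)\varepsilon}.$$
Put $b_n=(\log z)(\log n)$. As $\varepsilon$ is arbitrary, $\mathbb E\,e^{b_nW_n}\le e^{b_n\delta_n}$ for some nonnegative sequence $\delta_n\to0$. By Markov's inequality, $\mathbb P(W_n>\delta_n+t)\le e^{-b_nt}$ for all $t\ge0$. Therefore
$$\|W_n^+\|_p\le\delta_n+\Gamma(p+1)^{1/p}/b_n\longrightarrow0.$$

**Step 2: $\liminf\mathbb E\,W_n\ge0$.** Fix $\theta\in(0,1)$. Since $\rho$ is continuous and positive at the origin, we can choose a square $S=[0,\gamma]^2$ and $M>0$ such that $\theta M\le\rho\le M$ on $S$ and $0<M\gamma^2\le1$.

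Perform $n$ independent trials, each of which produces a uniform point of $S$ with probability $M\gamma^2$, and nothing otherwise. Call the resulting set $Q$. Keep each $q\in Q$ independently with probability $\rho(q)/M\ge\theta$, and let $Q'$ be the set of kept points. A trial produces a kept point in a Borel set $A\subseteq S$ with probability $\mu(A)$. Hence $Q'$ has the law of $P_n\cap S$.

The ancestor rule has two consequences.

- Ancestor relations in $T(P_n\cap S)$ also hold in $T(P_n)$. Indeed, if $p,q\in S$, then any point in the strip between them and to the left of $p$ lies in $S$. So $H_n\ge H(P_n\cap S)$.
- Ancestor relations in $T(Q)$ between kept points also hold in $T(Q')$. So the kept points of a longest branch of $T(Q)$, chosen before the thinning, lie on a single branch of $T(Q')$.

By linearity of expectation,
$$\mathbb E[H_n+1]\ge\mathbb E[H(Q')+1]\ge\theta\,\mathbb E[H(Q)+1].$$
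Given $|Q|=m$, the height $H(Q)$ has the law of $U_m$. Also $|Q|\ge nM\gamma^2/2$ with probability tending to $1$. The Fact therefore gives $\liminf\mathbb E\,H_n/\log n\ge\theta c^*$. Let $\theta\uparrow1$.

**Conclusion.** By the two steps, the nonnegative quantity $\mathbb E\,W_n^-=\mathbb E\,W_n^+-\mathbb E\,W_n$ tends to $0$. Since $W_n^-\le c^*$, it follows that $W_n^-\to0$ in every $L^p$. Hence $W_n\to0$ in every $L^p$, and so in probability. $\square$

### 2.4. Two by-products

*Unbounded densities.* In Theorem 1, boundedness can be weakened to $\rho(x,y)\le g(x)$ for some $g\in L^1[0,1]$. Take $r(x)=(1+\varepsilon)/x+C_\varepsilon g(x)$ in Step 1. Nothing else changes.

*An exponential tail beyond $c^*\log n$.* Under the hypotheses of Theorem 1, suppose also that $|\rho(x,y)-\rho(0,y)|\le Cx^\alpha$ near the left edge, for some $\alpha\in(0,1]$. The argument of Step 1 then gives (1) with $r(x)=1/x+C'x^{\alpha-1}$. By (2) and Markov's inequality,
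$$\mathbb P(H_n\ge c^*\log n+t)\le C''(2/c^*)^t\qquad(n\ge1,\ t\ge0).$$
In particular, $\mathbb E\,H_n\le c^*\log n+O(1)$.

## Appendix A. The lower bound in the uniform case

This is the classical branching argument of Biggins [1] and Devroye [4].

Insert an infinite sequence of i.i.d. uniform keys. Each vertex $v$ of the infinite binary tree has an open interval $I_v$ of keys routed to it, starting with $(0,1)$ at the root. The first key in $I_v$ occupies $v$ and cuts $I_v$ into the intervals of its two children. Given this cut, the later keys on its two sides form independent i.i.d. uniform sequences. So the relative positions of all the cuts are i.i.d. uniform. In particular, if $v$ has depth $k$, then $-\log|I_v|$ is a sum of $k$ independent standard exponential variables.

Fix $c\in(2,c^*)$, so that $\log(2e/c)>1/c$. The expected number of vertices at depth $k$ with $|I_v|\ge e^{-k/c}$ is
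$$2^k\,\mathbb P\big(\mathrm{Poisson}(k/c)\ge k\big)\ge2^ke^{-k/c}\frac{(k/c)^k}{k!}=e^{k(\log(2e/c)-1/c+o(1))}.$$
Fix $k$ for which this exceeds $1$.

Call $w$ an *heir* of $v$ if $w$ is a descendant $k$ levels below $v$ and $|I_w|\ge e^{-k/c}|I_v|$. The successive heirs of any vertex form a supercritical Galton–Watson process. The $2^d$ processes started at depth $d$ are i.i.d., and $d$ is arbitrary, so almost surely some vertex has an infinite line of heirs. Following this line, we find a random $A>0$ and, at every depth $j$, a vertex $v$ with $|I_v|\ge Ae^{-j/c}$.

Let $m\ge3$ and $\ell=(\log m)^2/m$. With probability at least $1-me^{-m\ell}=1-o(1)$, each interval $(i\ell,(i+1)\ell)\subseteq[0,1]$ with $i$ an integer contains one of the first $m$ keys. On this event, every vertex with $|I_v|\ge2\ell$ is occupied by one of these keys, so
$$U_m\ge\lfloor c\log(A/(2\ell))\rfloor.$$
Thus $\mathbb P(U_m\ge c'\log m)\to1$ for every $c'<c$. Since $U_m\ge0$ and $c$ can be taken arbitrarily close to $c^*$, the Fact follows. $\square$

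## Appendix B. Subtree sizes

Let $t_n(v)$ be the fraction of the nodes of $T(P_n)$ that lie in the subtree at the vertex $v$. Let $\nu_x=x^{-1}\mu([0,x]\times\cdot)$.

For an atomless probability measure $\nu$ on $[0,1]$, insert an infinite i.i.d. sequence of keys of law $\nu$, and set $\psi_\nu(v)=|I_v|$, with $I_v$ defined as in Appendix A. By induction on the depth, almost surely $\nu(I_v)>0$ and every vertex is eventually occupied.

**Theorem 4** ([3, Theorem 1.2]). *Let $\mu$ be a permuton. If $\nu_x$ converges weakly to an atomless $\nu$ as $x\to0$, then $t_n\to\psi_\nu$ in distribution, for the topology of pointwise convergence. Conversely, if $t_n$ converges in distribution, then $\nu_x$ converges weakly as $x\to0$.*

The outline is that of [3]. Conditioning on one order statistic replaces the Poisson box-counting and de-Poissonization used there.

*Proof.* List the sample as $(X_{(i)},Y_{(i)})$ by increasing abscissa. If $v$ is occupied, then $t_n(v)$ is the fraction of the $n$ keys that lie in $I_v$. The unsorted keys are i.i.d. uniform, so the Glivenko–Cantelli theorem gives
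$$\max_{v\text{ occupied}}\big|\,t_n(v)-|I_v|\,\big|\to0\quad\text{in probability}.\tag{4}$$

Suppose that $\nu_x\to\nu$ with $\nu$ atomless, and fix $K$. Given $X_{(K+1)}=x$, the $K$ leftmost points form an unordered i.i.d. sample from $\mu$ conditioned on $[0,x]\times[0,1]$. Divide their abscissas by $x$. The resulting law gives mass $s\,\nu_{sx}([0,y])$ to $[0,s]\times[0,y]$, so it tends to $\mathrm{Leb}\otimes\nu$ as $x\to0$. Now $X_{(K+1)}\to0$ in probability, and sorting is continuous wherever the abscissas are distinct. Hence $(Y_{(1)},\dots,Y_{(K)})$ converges in law to $\nu^{\otimes K}$.

Near a $K$-tuple of distinct keys, the shape of the tree is constant and the lengths $|I_v|$ are continuous. Any fixed finite set of vertices is occupied by $K$ i.i.d. keys of law $\nu$ with probability tending to $1$ as $K\to\infty$. Using (4), and letting $n\to\infty$ and then $K\to\infty$, we obtain convergence of the finite-dimensional distributions of $t_n$ to those of $\psi_\nu$.

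Conversely, suppose that $t_n$ converges in distribution. At the left child of the root, $t_n$ equals $Y_{(1)}+o_{\mathbb P}(1)$, again by Glivenko–Cantelli. So $Y_{(1)}$ has a limit law $\nu$. Let $\varphi>0$ be continuous on $[0,1]$, and put $g(x)=\mathbb E[\varphi(Y_1)\mid X_1=x]$, extended by $0$ for $x>1$. Then $g$ is bounded and
$$\int_0^1n(1-x)^{n-1}g(x)\,dx=\mathbb E\,\varphi(Y_{(1)})\longrightarrow L:=\int\varphi\,d\nu.$$

For $n=\lfloor s\rfloor$, the densities $n(1-x)_+^{n-1}$ and $se^{-sx}$ on $(0,\infty)$ have $L^1$ distance tending to $0$ as $s\to\infty$. To see this, substitute $u=sx$ and apply Scheffé's lemma. Thus $s\int_0^\infty e^{-sx}g(x)\,dx\to L$. Karamata's Tauberian theorem [6, §XIII.5] states that, for $g\ge0$, this implies $x^{-1}\int_0^xg\to L$ as $x\to0$. Since $x^{-1}\int_0^xg=\int\varphi\,d\nu_x$, we conclude that $\nu_x\to\nu$. $\square$
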